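\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Os}{\Omega^\ast}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Sing}{\mathrm{Sing}}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the regularity of optimal sets]{A short proof of the regularity of optimal sets for sums of eigenvalues of an operator in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Trey's theorem on the open subsets of a box $D\subset\R^d$ which minimize $\lambda_1(\Omega)+\cdots+\lambda_k(\Omega)+\Lambda|\Omega|$, the $\lambda_i$ being the Dirichlet eigenvalues of $-b^{-1}\dive(A\nabla\cdot)$ with $A\in C^{0,\delta}$. These sets have finite perimeter, and their free boundary is $C^{1,\delta}$ away from a singular set of codimension at least $d^\ast$. The main step is an improvement of flatness obtained from a single pair of barriers. It needs neither a boundary Harnack principle nor a Harnack inequality at the free boundary.
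\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D\subset\R^d$, $d\ge2$, be a bounded open set and let $\Lambda>0$. We study the solutions of
\begin{equation}\label{e:pb}
\min\big\{\lambda_1(\Omega)+\cdots+\lambda_k(\Omega)+\Lambda|\Omega|\ :\ \Omega\subset D\text{ open}\big\},
\end{equation}
where $\lambda_i(\Omega)$ is the $i$-th eigenvalue, counted with multiplicity, of the problem
\[
-\dive(A\nabla u)=\lambda\,b\,u\quad\text{in }\Omega,\qquad u\in H^1_0(\Omega).
\]
The matrices $A_x$ are symmetric and $b$ is measurable. For some $\delta\in(0,1)$ and $c_0\ge1$ we assume that
\begin{equation}\label{e:hyp}
A\in C^{0,\delta}_{\rm loc}(D),\qquad c_0^{-1}I\le A\le c_0I,\qquad c_0^{-1}\le b\le c_0 .
\end{equation}
Our purpose is to give a simple proof of the following theorem of Trey \cite[Theorem 1.1]{T21}.

\begin{teo}\label{t:main}
Assume \eqref{e:hyp} and let $\Os$ be a solution of \eqref{e:pb}. Then $\Os$ has finite perimeter in $\R^d$, and $\partial\Os\cap D$ is the disjoint union of a relatively open set $\Reg$ and a set $\Sing$ with the following properties.
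\begin{enumerate}
\item $\Reg$ is locally the graph of a $C^{1,\delta}$ function. If $A\in C^{m,\delta}_{\rm loc}(D)$ and $b\in C^{m-1,\delta}_{\rm loc}(D)$ for some $m\ge1$, this function is of class $C^{m+1,\delta}$.
\item Let $d^\ast\in\{5,6,7\}$ be the critical dimension of Theorem \ref{t:scalar}. Then $\Sing$ is empty if $d<d^\ast$, is locally finite in $D$ if $d=d^\ast$, and has Hausdorff dimension at most $d-d^\ast$ if $d>d^\ast$.
\end{enumerate}
\end{teo}

Removing a point from a solution gives another solution, so a statement about $\partial\Os$ requires a choice of representative. As in \cite{T21}, we identify $\Os$ with $\{|U|>0\}$, where $U$ is the vector of its first $k$ eigenfunctions. This adds to $\Os$ a set of zero capacity (Proposition \ref{p:lip}). The statement above is slightly stronger than the original one, in which $b$ is Lipschitz continuous and the H\"older exponent of the free boundary is not specified.

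For the Laplacian, the regularity of optimal sets was proved by Brian\c con and Lamboley \cite{BL} when $k=1$, using the methods of Alt and Caffarelli \cite{AC}. For several eigenvalues two approaches are available (see the survey \cite{TV}). Mazzoleni, Terracini and Velichkov \cite{MTV} reduce the problem to a scalar one. They show that the flat part of the boundary is Reifenberg flat, so that the domain is non-tangentially accessible there. The boundary Harnack principle then controls the ratios $u_i/u_1$, and De Silva's theorem \cite{DS} applies to $u_1$. Trey \cite{T21} carries out this programme for variable coefficients, starting from the Lipschitz estimate of his separate paper \cite{T20}.

Kriventsov and Lin \cite{KL} work instead with the whole system. De Silva and Tortone \cite{DST} give a more direct argument of this kind for the vectorial Bernoulli problem. Both papers concern the Laplacian and follow the scheme of \cite{DS}, whose main step is a Harnack inequality at the free boundary. That inequality provides the compactness needed to linearize the problem.

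We also linearize the system, and \cite{DST} is the work closest to ours. The main new observation is that no compactness is needed at the free boundary, so the Harnack inequality can be left out. To our knowledge this has not been noticed before, even for $k=1$. We use no result from \cite{T21} or \cite{T20}. The only theorem on free boundaries that we quote is Theorem \ref{t:scalar} below. It concerns scalar minimizers for the Laplacian and, as in \cite{T21}, it is applied to the blow-up limits.

\subsection{Preliminaries and notations}
Replacing $A$ by $A/\Lambda$, we assume that $\Lambda=1$. We write $L=\dive(A\nabla\cdot)$ and $B_r^+=B_r\cap\{y_d>0\}$. For $V=(v_1,\dots,v_k)$ we set $A\nabla V\cdot\nabla V=\sum_iA\nabla v_i\cdot\nabla v_i$ and
\[
\E(V)=\int_DA\nabla V\cdot\nabla V,\qquad J(V,R)=\int_{B_R}|\nabla V|^2+|\{V\ne0\}\cap B_R|.
\]
A \emph{global minimizer} is a function on $\R^d$ which, for every $R$, minimizes $J(\cdot,R)$ among the functions with the same trace on $\partial B_R$.

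We fix a solution $\Os$ of \eqref{e:pb} and an orthonormal basis of $L^2(\Os;b\,dx)$ made of eigenfunctions $u_i$, ordered by eigenvalue, each supported in one connected component of $\Os$. We set
\[
U=(u_1,\dots,u_k),\qquad w=|U|,\qquad \Gamma=\partial\Os\cap D,
\]
and extend $U$ by zero. The letter $K$ denotes a compact subset of $D$. Constants $C,c>0$ may depend on the data, on $\Os$ and on $K$.

We use the following facts of linear elliptic theory \cite[Chapter 8]{GT}.
\begin{itemize}
\item[(E1)] Eigenfunctions are bounded. On a connected open set, the first eigenvalue is simple and has a positive eigenfunction. If $z\in H^1_0(\Os)$ and $Lz\ge-f$ in $\Os$ with $f$ bounded, then $\|z^+\|_{L^\infty}\le C\|f\|_{L^d(\{z>0\})}$.
\item[(E2)] If $z\ge0$ and $Lz\ge-\kappa$ in $B_r$, where $\kappa\ge0$, then
\[
\sup_{B_{r/2}}z\le C\Big(\fint_{B_r}z^2\Big)^{1/2}+C\kappa r^2 .
\]
If moreover $z$ vanishes on a half of $B_r$ cut off by a hyperplane, then $\sup_{B_{r/4}}z\le(1-c)\sup_{B_r}z+C\kappa r^2$. The interior Harnack inequality and the strong maximum principle hold for $L$.
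\item[(E3)] A solution of $Lz=\dive F+f$ is $C^{1,\delta}$ in the interior, and up to any $C^{1,\delta}$ portion of the boundary on which it vanishes. Its $C^{1,\delta}$ norm is locally controlled by $\|z\|_{L^\infty}+\|F\|_{C^{0,\delta}}+\|f\|_{L^\infty}$. For $z\in H^1_0(B_1)$ the estimate is global and the first term can be omitted.
\end{itemize}
We also recall that $V\in H^1_0(D)$ belongs to $H^1_0(\omega)$, for $\omega\subset D$ open, if and only if its quasi-continuous representative vanishes quasi-everywhere outside $\omega$ \cite[Section 3.3]{HP}.

In the next theorem, (i) is the free boundary condition of \cite{AC}, (ii) is due to Weiss \cite{W}, and the bounds on $d^\ast$ come from \cite{JS,DJ}; see also \cite{V}.

\begin{teo}\label{t:scalar}
Let $u\ge0$ be a scalar global minimizer in $\R^d$.
\begin{itemize}
\item[(i)] If $u(y)=(p\cdot y)^+$ with $p\neq0$, then $|p|=1$.
\item[(ii)] Let $\Sigma(u)$ be the set of points $y\in\partial\{u>0\}$ at which no sequence $u(y+\rho_nz)/\rho_n$, $\rho_n\to0$, converges locally uniformly to a function $(z\cdot\nu)^+$ with $|\nu|=1$. Let $d^\ast$ be the least dimension in which $\Sigma(u)\neq\emptyset$ for some one-homogeneous $u$. Then $d^\ast\in\{5,6,7\}$, and $\Sigma(u)$ is empty if $d<d^\ast$, discrete if $d=d^\ast$, and of Hausdorff dimension at most $d-d^\ast$ if $d>d^\ast$.
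\end{itemize}
\end{teo}

According to the recent preprint \cite{O}, $d^\ast=7$. We do not use this.

\subsection{General strategy and main points of the proof}
The proof is short for two reasons.

The first is the order of the estimates in Section \ref{s:gen}. We begin by proving that $w\le Cv$, where $v$ is the sum of the first eigenfunctions of the components of $\Os$. Inequalities of this type appear in \cite{KL,MTV,T21}, where they come after the Lipschitz estimate. We recast the iteration of Kriventsov and Lin so that it requires no continuity. The changes of sign of the $u_i$ then cause no difficulty. Lipschitz continuity follows in a few lines, and the components of $\Os$ never have to be treated separately.

The second is the proof of Proposition \ref{p:flat}. If $U$ is $\eps$-close to $(y_d^+,0,\dots,0)$, interior estimates show that $(w-y_d)/\eps$ is close to a harmonic function away from $\{y_d=0\}$. On $\partial B_1$ we therefore know this quantity accurately except near the equator, where we only know that it is bounded. But bounded errors near the equator have almost no effect on the solution of the linearized Neumann problem in $B_{1/2}$. We can thus trap the solution between two barriers which are far apart near the equator and almost equal in $B_{1/2}$. Replacing compactness by comparison is in the spirit of the relaxed limits of Barles and Perthame \cite{BP}.

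The other steps follow known ideas, which we credit as they occur.

\section{General properties}\label{s:gen}

\subsection{Finiteness of the perimeter}
We use the truncation argument of Bucur \cite{B}.

\begin{prop}\label{p:per}
The set $\Os$ has finite perimeter in $\R^d$, and
\begin{equation}\label{e:strip}
\int_{\Os\cap\{w\le t\}}\big(|\nabla U|^2+1\big)\le Ct\qquad\text{for every }t\ge0 .
\end{equation}
\end{prop}

The optimality of $\Os$ enters the paper only through the next lemma, a form of the quasi-minimality property of \cite{MTV,T20}.

\begin{lm}\label{l:qm}
For every $V\in H^1_0(D,\R^k)$,
\[
\E(U)+|\Os|\le\E(V)+|\{V\ne0\}|+C\|U-V\|_{L^1}.
\]
\end{lm}

\begin{proof}
Let $\sigma=\|U-V\|_{L^1}$ and $G_{ij}=\int b\,v_iv_j$. Since $U$ is bounded, for every unit vector $\xi\in\R^k$ we have
\[
G\xi\cdot\xi=\int b\,(\xi\cdot V)^2\ge1+2\int b\,(\xi\cdot U)\,\xi\cdot(V-U)\ge1-C_1\sigma .
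\]
We may assume that $C_1\sigma\le1/2$ and $\E(V)\le\E(U)+|\Os|$, since otherwise the claim is trivial for $C$ large. Take $V$ quasi-continuous and let $\omega\subset D$ be an open set containing $\{V\ne0\}$. The components of $G^{-1/2}V$ are orthonormal and belong to $H^1_0(\omega)$. The variational principle for sums of eigenvalues gives
\[
\sum_{i=1}^k\lambda_i(\omega)\le\E(G^{-1/2}V)\le\frac{\E(V)}{1-C_1\sigma}\le\E(V)+C\sigma .
\]
Since $\E(U)=\sum_{i\le k}\lambda_i(\Os)$, we conclude by comparing $\Os$ with $\omega$ and letting $|\omega|\downarrow|\{V\ne0\}|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:per}]
Let $V=(1-t/w)^+U$. The map $z\mapsto(1-t/|z|)^+z$ is $1$-Lipschitz, so $A\nabla V\cdot\nabla V\le A\nabla U\cdot\nabla U$. Moreover $|U-V|\le t$, and $V=0$ on $\{w\le t\}$. Hence Lemma \ref{l:qm} gives \eqref{e:strip}. In particular $w>0$ a.e.\ in $\Os$. By the coarea formula,
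\[
\int_0^t\mathrm{Per}(\{w>s\})\,ds=\int_{\{0<w<t\}}|\nabla w|\le Ct .
\]
Thus $\mathrm{Per}(\{w>s_n\})\le C$ for some $s_n\to0$, and $\mathrm{Per}(\Os)\le C$ by lower semicontinuity.
\end{proof}

\subsection{Domination by the first eigenfunctions}
Since $w>0$ a.e.\ in $\Os$, each component of $\Os$ supports some $u_i$ with $i\le k$. The first eigenfunction of that component is either $\pm u_i$ or has a smaller eigenvalue, so up to sign it is one of $u_1,\dots,u_k$. Let $v$ be the sum of the positive first eigenfunctions of all the components. Then
\[
v=e\cdot U\ \text{ for a fixed }e\in\R^k,\qquad v>0\ \text{ and }\ Lv\le0\ \text{ in }\Os .
\]

\begin{prop}\label{p:dom}
We have $w\le Cv$ almost everywhere.
\end{prop}

We need a form of Kato's inequality.

\begin{lm}\label{l:kato}
If $\Pi$ is an orthogonal projection of $\R^k$, then $L|\Pi U|\ge-Cw$ in $D$.
\end{lm}

\begin{proof}
Let $f(z)=(\eps^2+|\Pi z|^2)^{1/2}$ and $0\le\zeta\in C_c^\infty(D)$. Test the equation of $u_i$ with $\zeta\,\partial_if(U)\in H^1_0(\Os)$ and sum over $i$. Since $f$ is convex and $|\nabla f|\le1$, we get $\int A\nabla[f(U)]\cdot\nabla\zeta\le C\int w\zeta$. Now let $\eps\to0$.
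\end{proof}

\begin{proof}[Proof of Proposition \ref{p:dom}]
For $M>0$ let $E_M=\{w>Mv\}$ and $t(M)=\|w\|_{L^\infty(E_M)}$. We have $L(w-Mv)\ge-Cw$ in $\Os$. If $M'>M$, then $w-Mv\ge(1-M/M')\,w$ on $E_{M'}$. Hence (E1) and \eqref{e:strip} give
\[
(1-M/M')\,t(M')\le C|E_M|^{1/d}\,t(M)\le C\,t(M)^{1+1/d}.
\]
Since $v>0$ in $\Os$, we have $|E_M|\to0$ as $M\to\infty$. The first inequality, with $M'=2M$, then shows that $t(M)\to0$. Set $M_j=(2-2^{-j})M_0$ and $t_j=t(M_j)$, so that $t_{j+1}\le C2^jt_j^{1+1/d}$. Choose $M_0$ so large that $Ct_0^{1/d}\le2^{-d}$. By induction $t_j\le2^{-dj}t_0$. Therefore $t(2M_0)=0$, that is, $w\le2M_0v$ a.e.
\end{proof}

\subsection{Lipschitz continuity and non-degeneracy}
As in \cite{AC,DT}, we compare $U$ with its harmonic replacements.

\begin{prop}\label{p:lip}
The function $U$ is locally Lipschitz continuous in $D$. The open set $\{w>0\}$ contains $\Os$ and differs from it by a set of zero capacity.
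\end{prop}

\begin{proof}
For a ball $B\subset D$ of radius $r$, let $H_B$ solve $LH_B=0$ in $B$ with $H_B-U\in H^1_0(B,\R^k)$. It is bounded by the maximum principle. Lemma \ref{l:qm} gives $\int_BA\nabla(U-H_B)\cdot\nabla(U-H_B)\le Cr^d$, so by Poincar\'e's inequality
\[
\fint_B|U-H_B|^2\le Cr^2 .
\]
Let $y\in\frac12B$ be a Lebesgue point of $U$. Set $B^0=B$ and $B^j=B_{2^{-j}r}(y)$ for $j\ge1$. We apply (E2) to $|H_{B^j}-H_{B^{j+1}}|$ in $B^{j+1}$ and to $|H_{B^j}-U(y)|$ in $B^j$. This shows that $|H_{B^j}(y)-H_{B^{j+1}}(y)|\le C2^{-j}r$ and that $H_{B^j}(y)\to U(y)$. Summing over $j$,
\begin{equation}\label{e:repl}
|U-H_B|\le Cr\qquad\text{a.e.\ in }\tfrac12B .
\end{equation}
Since $H_B$ is continuous and $B$ is arbitrary, $U$ has a continuous representative in $D$. It vanishes quasi-everywhere outside $\Os$, and nowhere in $\Os$ because $v>0$ there. This proves the second assertion. \emph{From now on $\Os=\{w>0\}$}, which changes neither $|\Os|$ nor $H^1_0(\Os)$.

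Suppose that $B$ is centered on $\Gamma$. The function $e\cdot H_B$ is non-negative, and is at most $Cr$ at the center by \eqref{e:repl}. The interior Harnack inequality, \eqref{e:repl} and Proposition \ref{p:dom} give $w\le Cv\le Cr$ in $\frac12B$. Hence, if $y\in\Os\cap K$ and $\rho=\mathrm{dist}(y,\partial\Os)$, then $w\le C\rho$ in $B_\rho(y)$, and (E3) gives $|\nabla U(y)|\le C$. Finally, $\nabla U=0$ a.e.\ outside $\Os$.
\end{proof}

\begin{prop}\label{p:nondeg}
There are $c,r_K>0$ such that $\sup_{B_r(x)}w\ge cr$ for all $x\in\overline{\Os}\cap K$ and $r\le r_K$.
\end{prop}

\begin{proof}
By continuity, and after enlarging $K$, we may assume that $x\in\Os$. Let $s(r)=r^{-1}\sup_{B_r(x)}w$ and suppose that $s(r)\le c\le1$. Let $V=(1-\zeta)U$, where $\zeta$ is a standard cut-off function in $B_r(x)$ equal to $1$ on $B_{r/2}(x)$. As $\nabla U$ is bounded, $\E(V)\le\E(U)+Cs(r)r^d$. Lemma \ref{l:qm} then gives $|\Os\cap B_{r/2}(x)|\le Cs(r)r^d$. By Lemma \ref{l:kato} and (E2),
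\[
s(r/4)\le C\big(s(r)^{1/2}+r^2\big)s(r)\le s(r),
\]
provided that $c$ and $r_K$ are small. Iterating, we find $w(x)=0$, a contradiction.
\end{proof}

\subsection{Freezing of the coefficients and Weiss formula}
As in \cite{T21}, for $x\in\Gamma\cap K$ we use coordinates in which $A_x$ becomes the identity. We set
\[
U_{x,r}(y)=\frac1rU\big(x+rA_x^{1/2}y\big),\qquad A_{x,r}(y)=A_x^{-1/2}A_{x+rA_x^{1/2}y}\,A_x^{-1/2},
\]
and $L_{x,r}=\dive(A_{x,r}\nabla\cdot)$. Fix $R>0$ and let $r$ be small. In $B_R$, the function $U_{x,r}$ is Lipschitz continuous and non-degenerate, with constants independent of $x$, $r$ and $R$. Moreover, in $B_R$,
\begin{equation}\label{e:resc}
\begin{gathered}
\|A_{x,r}-I\|_{C^{0,\delta}}\le C_Rr^\delta,\qquad L_{x,r}|\Pi U_{x,r}|\ge-Cr,\\
|L_{x,r}U_{x,r}|\le Cr\quad\text{in }\{U_{x,r}\ne0\}.
\end{gathered}
\end{equation}
We also have
\begin{equation}\label{e:almost}
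J(U_{x,r},R)\le J(V,R)+C_Rr^\delta\qquad\text{whenever }V-U_{x,r}\in H^1_0(B_R,\R^k).
\end{equation}
Indeed, we may assume that $J(V,R)\le J(U_{x,r},R)$, so that $\|V\|_{H^1(B_R)}\le C_R$. After rescaling, the error term in Lemma \ref{l:qm} is $Cr\|U_{x,r}-V\|_{L^1}\le C_Rr$, and replacing $A_{x,r}$ by $I$ costs $C_Rr^\delta$.

The next estimate follows from the computation of Weiss \cite{W}.

\begin{prop}\label{p:weiss}
For every $x\in\Gamma$ and every small $r_0>0$,
\[
\int_0^{r_0}\int_{\partial B_1}|r\,\partial_rU_{x,r}|^2\,d\Hs^{d-1}\,\frac{dr}r<\infty .
\]
\end{prop}

\begin{proof}
Write $U_r=U_{x,r}$ and let $\hat U_r$ be the one-homogeneous extension of $U_r|_{\partial B_1}$. The function $W(r)=J(U_r,1)-\int_{\partial B_1}|U_r|^2$ is bounded and locally Lipschitz. On $\partial B_1$ we have $r\partial_rU_r=\partial_\nu U_r-U_r$. For a.e.\ $r$,
\begin{align*}
r\frac d{dr}J(U_r,1)&=-d\,J(U_r,1)+\int_{\partial B_1}\big(|\nabla U_r|^2+\mathbf 1_{\{U_r\ne0\}}\big),\\
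d\,J(\hat U_r,1)&=\int_{\partial B_1}\big(|\nabla U_r|^2-|\partial_\nu U_r|^2+|U_r|^2+\mathbf 1_{\{U_r\ne0\}}\big).
\end{align*}
Therefore
\[
rW'(r)=d\big(J(\hat U_r,1)-J(U_r,1)\big)+\int_{\partial B_1}|r\partial_rU_r|^2 .
\]
By \eqref{e:almost}, the first term on the right is at least $-Cr^\delta$. Divide by $r$ and integrate.
\end{proof}

\section{Blow-ups}

A \emph{blow-up limit} at $x\in\Gamma$ is a locally uniform limit of $U_{x,r_n}$ with $r_n\to0$. By the Lipschitz bound, every sequence $r_n\to0$ has a subsequence along which such a limit exists. We classify these limits by the argument on the sphere used in \cite{MTV}.

\begin{prop}\label{p:blow}
Every blow-up limit has the form $\xi u$, where $\xi\in\R^k$ is a unit vector and $u\ge0$ is a non-zero one-homogeneous scalar global minimizer. The set $\{u>0\}\cap\partial B_1$ is connected, and $u$ is its first Dirichlet eigenfunction, with eigenvalue $d-1$.
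\end{prop}

\begin{proof}
Let $U_n=U_{x,r_n}\to U_0$. By Propositions \ref{p:nondeg} and \ref{p:dom}, $U_0\not\equiv0$ and $|U_0|\le C\,e\cdot U_0$. For fixed $t>0$, Proposition \ref{p:weiss} and the Cauchy--Schwarz inequality show that $\|U_{x,tr}-U_{x,r}\|_{L^2(\partial B_1)}\to0$ as $r\to0$. Hence $U_0$ is one-homogeneous.

Let $V\in H^1_{\rm loc}(\R^d,\R^k)$ coincide with $U_0$ outside $B_R$. Take $R'>R$ and a cut-off function $\zeta\in C_c^\infty(B_{R'})$ equal to $1$ on $B_R$. We use \eqref{e:almost} in $B_{R'}$ with the competitor $V+(1-\zeta)(U_n-U_0)$, whose gradient is bounded by $C+o(1)$ outside $B_R$. By lower semicontinuity,
\[
J(U_0,R)\le\liminf_{n\to\infty}J(U_n,R')\le J(V,R)+C|B_{R'}\setminus B_R| .
\]
Letting $R'\to R$, we see that $U_0$ is a global minimizer. In particular it is harmonic in $\{U_0\ne0\}$.

Let $S$ be a component of $\{U_0\ne0\}\cap\partial B_1$. Each coordinate of $U_0|_S$ lies in $H^1_0(S)$ and solves $-\Delta_{\partial B_1}f=(d-1)f$. Since $e\cdot U_0>0$ on $S$, the number $d-1$ is the first eigenvalue of $S$. This eigenvalue is simple, so $U_0=\xi|U_0|$ on $S$ for a constant unit vector $\xi$.

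By the Faber--Krahn inequality on the sphere \cite{FH}, a domain with first eigenvalue $d-1$ has at least the measure of a hemisphere. If there were two components, we would thus have $U_0\ne0$ a.e. By minimality $U_0$ would be harmonic in $\R^d$. This is impossible, since $e\cdot U_0$ is non-negative, vanishes at the origin and is not identically zero. Hence $U_0=\xi u$ with $u=|U_0|$. Using competitors parallel to $\xi$, we see that $u$ is a global minimizer.
\end{proof}

\section{Regularity of the free boundary}

\subsection{The optimality condition on the free boundary}
As in \cite{MTV}, we express this condition in terms of $w$.

\begin{lm}\label{l:visc}
Let $x\in\Gamma$, and let $\varphi$ be of class $C^1$ near $x$ with $\varphi(x)=0$.
\begin{itemize}
\item[(a)] If $\varphi\le w$ near $x$, then $A\nabla\varphi\cdot\nabla\varphi\le1$ at $x$.
\item[(b)] If $w\le\varphi$ on $\overline{\Os}$ near $x$, then $A\nabla\varphi\cdot\nabla\varphi\ge1$ at $x$.
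\end{itemize}
\end{lm}

\begin{proof}
Let $p=A_x^{1/2}\nabla\varphi(x)$ and $\ell(y)=(p\cdot y)^+$, and let $\xi u$ be a blow-up limit at $x$. In case (a) we have $\ell\le u$, and we may assume that $p\ne0$. In case (b) we have $u\le\ell$, which forces $p\ne0$. On $\partial B_1$, the functions $u$ and $\ell$ are first eigenfunctions of two nested domains, with the same eigenvalue $d-1$. Both minimize the Rayleigh quotient of the larger domain, so they are proportional. Theorem \ref{t:scalar}(i) gives $u=\ell/|p|$. Hence $|p|\le1$ in case (a) and $|p|\ge1$ in case (b).
\end{proof}

\subsection{Improvement of flatness}
A \emph{half-plane solution} is a function $\xi(y\cdot\nu)^+$, where $\xi\in\R^k$ and $\nu\in\R^d$ are unit vectors. For $x\in\Gamma$ we set
\[
\beta(x,r)=\min_{|\xi|=|\nu|=1}\big\|U_{x,r}-\xi(y\cdot\nu)^+\big\|_{L^\infty(B_2)} .
\]

\begin{prop}\label{p:flat}
There are $\theta,\eps_K\in(0,1)$ such that, for every $x\in\Gamma\cap K$,
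\[
\beta(x,r)\le\eps\le\eps_K\quad\text{and}\quad r^\delta\le\eps_K\,\eps\qquad\Longrightarrow\qquad\beta(x,\theta r)\le\theta^\delta\eps .
\]
\end{prop}

From \cite{DST} we borrow the idea of bounding one component from below and the modulus from above, as well as the treatment of the other components. Step 2 below replaces both the Harnack inequality of that paper and its identification of the limit problem.

\begin{proof}
The number $\theta=\theta(d,k,\delta)\le1/4$ is chosen in Step 3. If the statement fails, there are $x_n\in\Gamma\cap K$, $\eps_n\to0$ and $r_n$ with $r_n^\delta=o(\eps_n)$ such that
\begin{equation}\label{e:contra}
\beta(x_n,r_n)\le\eps_n,\qquad\beta(x_n,\theta r_n)>\theta^\delta\eps_n .
\end{equation}
We write $U_n,A_n,L_n$ for $U_{x_n,r_n},A_{x_n,r_n},L_{x_n,r_n}$, and set $w_n=|U_n|$ and $\Omega_n=\{w_n>0\}$. All the errors in \eqref{e:resc} are $o(\eps_n)$. After rotations of $\R^d$ and $\R^k$, we have $U_n=(z_n,Z_n)\in\R\times\R^{k-1}$ with
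\begin{equation}\label{e:flat}
|z_n-y_d^+|\le\eps_n,\qquad|w_n-y_d^+|\le\eps_n,\qquad|Z_n|\le\eps_n\qquad\text{in }B_2 .
\end{equation}
By non-degeneracy, there is $N\ge1$ such that, for $n$ large,
\begin{equation}\label{e:slab}
\{y_d>\eps_n\}\subset\Omega_n\subset\{y_d>-N\eps_n\}\qquad\text{in }B_{3/2}.
\end{equation}

\emph{Step 1. Limits away from the free boundary.}
By \eqref{e:resc} and (E3), along a subsequence,
\begin{equation}\label{e:int}
\frac{z_n-y_d}{\eps_n}\to h,\qquad\frac{Z_n}{\eps_n}\to H,\qquad\frac{w_n-y_d}{\eps_n}\to h
\end{equation}
locally uniformly in $B_2^+$, where $h$ and $H$ are harmonic and bounded by $1$. The third limit follows from the first, because $0\le w_n-z_n\le\eps_n^2/z_n$ where $z_n>0$.

The function $|Z_n|/\eps_n$ is bounded by $1$, satisfies $L_n(|Z_n|/\eps_n)\ge-1$, and vanishes on $B_{3/2}\cap\{y_d\le-N\eps_n\}$. Iterating the second estimate in (E2), we bound it by $C((y_d+N\eps_n)^+)^\gamma$ in $B_1$, for some $\gamma>0$. Therefore $Z_n/\eps_n\to H\mathbf 1_{\{y_d>0\}}$ uniformly in $B_1$, and $H$ extends harmonically to $B_1$ by odd reflection.

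\emph{Step 2. The barriers.}
Extend $h$ evenly to $\partial B_1\setminus\{y_d=0\}$ and let $P$ be its Poisson integral in $B_1$. Then $P$ is harmonic, even in $y_d$, and $|P|\le1$. We claim that
\begin{equation}\label{e:trap}
\begin{aligned}
w_n&\le y_d+\eps_nP+o(\eps_n)&&\text{in }\overline{\Omega}_n\cap B_{1/2},\\
z_n&\ge y_d+\eps_nP-o(\eps_n)&&\text{in }B_{1/2}.
\end{aligned}
\end{equation}
Fix $\eta>0$. Let $\chi:\partial B_1\to[0,1]$ be smooth, even in $y_d$, and equal to $1$ near the equator $\{y_d=0\}$. Let $P_\pm\in C^\infty(\overline B_1)$ be the harmonic extensions of the smooth even functions
\[
(1-\chi)h\pm\big((N+1)\chi+\eta\big).
\]
We take the support of $\chi$ so thin that, by the Poisson formula, $|P_\pm-P|\le2\eta$ in $B_{1/2}$. The functions $Q_\pm=P_\pm\pm\eta(2-y_d-y_d^2)$ satisfy
\[
\Delta Q_\pm=\mp2\eta,\qquad\partial_dQ_\pm=\mp\eta\ \text{ on }\{y_d=0\},\qquad|Q_\pm-P|\le5\eta\ \text{ in }B_{1/2}.
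\]
Define the barriers $\varphi_\pm$, which depend on $n$, by
\[
L_n\varphi_\pm=\mp2\eta\eps_n\ \text{ in }B_1,\qquad\varphi_\pm=y_d+\eps_nQ_\pm\ \text{ on }\partial B_1 .
\]
Then $L_n(\varphi_\pm-y_d-\eps_nQ_\pm)=\dive\big((I-A_n)(e_d+\eps_n\nabla Q_\pm)\big)$, so (E3) gives
\begin{equation}\label{e:C1}
\|\varphi_\pm-y_d-\eps_nQ_\pm\|_{C^1(\overline B_1)}=o(\eps_n).
\end{equation}
Since $|y_d|\le N\eps_n$ on $\partial\Omega_n\cap B_1$, it follows that
\begin{equation}\label{e:slope}
A_n\nabla\varphi_\pm\cdot\nabla\varphi_\pm=1\mp2\eta\eps_n+o(\eps_n)\qquad\text{on }\partial\Omega_n\cap B_1 .
\end{equation}

We show that, for $n$ large,
\begin{equation}\label{e:order}
w_n\le\varphi_+\ \text{ on }\overline\Omega_n\cap\overline B_1,\qquad z_n\ge\varphi_-\ \text{ on }\overline B_1 .
\end{equation}
Consider first the sphere $\partial B_1$. By \eqref{e:flat} and \eqref{e:slab}, we have $w_n-y_d\le(N+1)\eps_n$ on $\overline\Omega_n$ and $z_n-y_d\ge-\eps_n$ everywhere. This gives \eqref{e:order} where $\chi=1$. The set $\{\chi<1\}$ stays away from the equator. On its upper half, \eqref{e:order} follows from \eqref{e:int}, because $Q_-+\eta\le h\le Q_+-\eta$ there. Its lower half does not meet $\overline\Omega_n$, and there $\varphi_-<0=z_n$.

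Suppose that $w_n-\varphi_+$ has a positive maximum $\mu$ over $\overline\Omega_n\cap\overline B_1$, attained at $y$. Then $y\in B_1$. In $\Omega_n\cap B_1$ we have $L_n(w_n-\varphi_+)\ge\eta\eps_n$, so the strong maximum principle forces $y\in\partial\Omega_n$. The rescaled form of Lemma \ref{l:visc}(b), applied to $\varphi_++\mu$, contradicts \eqref{e:slope}.

Suppose that $\varphi_--z_n$ has a positive maximum $\mu$ over $\overline B_1$, attained at $y$. Again $y\in B_1$, and $y\notin\Omega_n$ because $L_n(\varphi_--z_n)\ge\eta\eps_n$ there. Nor can $y$ lie outside $\overline\Omega_n$, where $z_n=0$ and $\nabla\varphi_-\ne0$. Thus $y\in\partial\Omega_n$, and $\varphi_--\mu\le z_n\le w_n$ with equality at $y$. Lemma \ref{l:visc}(a) contradicts \eqref{e:slope}.

This proves \eqref{e:order}. Since $\eta$ is arbitrary, \eqref{e:order} and \eqref{e:C1} give \eqref{e:trap}.

\emph{Step 3. Conclusion.}
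Let $a_n=y_d+\eps_nP$. In $\Omega_n\cap B_{1/2}$, \eqref{e:trap} and $z_n\le w_n$ give $z_n=a_n+o(\eps_n)$ and $a_n\ge-o(\eps_n)$. In $B_{1/2}\setminus\Omega_n$ we have $z_n=0$ and $a_n\le o(\eps_n)$. Hence $z_n=a_n^++o(\eps_n)$ in $B_{1/2}$. Moreover $P(0)=0$, by \eqref{e:trap} at the point $0\in\partial\Omega_n$. Let $p=\nabla P(0)$ and $q=\partial_dH(0)$. Expanding $P$ and $H$ at the origin, we obtain
\[
\Big|U_n(y)-(1,\eps_nq)\big((e_d+\eps_np)\cdot y\big)^+\Big|\le C_0\eps_n|y|^2+o(\eps_n)\qquad\text{in }B_{1/2},
\]
with $C_0=C_0(d,k)$. Since $P$ is even, $p\cdot e_d=0$. So both $(1,\eps_nq)$ and $e_d+\eps_np$ have length $1+O(\eps_n^2)$, and therefore $\beta(x_n,\theta r_n)\le4C_0\theta\eps_n+o(\eps_n)$. This contradicts \eqref{e:contra} if $\theta$ is chosen with $4C_0\theta<\theta^\delta$.
\end{proof}

\subsection{Regular and singular parts of the optimal sets}

\begin{definition}
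We denote by $\Reg$ the set of points of $\Gamma$ near which $\Os$ is, in suitable coordinates, the region above the graph of a $C^{1,\delta}$ function. We set $\Sing=\Gamma\setminus\Reg$, which is a closed subset of $D$.
\end{definition}

\begin{prop}\label{p:reg}
Let $x_0\in\Gamma$ be an interior point of $K$. If $\beta(x_0,r_0)<\eps_K$ for some $r_0$ with $r_0^\delta\le\eps_K^2$, then $x_0\in\Reg$.
\end{prop}

\begin{proof}
By continuity, $\beta(x,r_0)<\eps_K$ for all $x\in\Gamma$ near $x_0$. By Proposition \ref{p:flat} and induction, $\beta(x,\theta^jr_0)\le\theta^{j\delta}\eps_K$ for all $j$. The optimal half-plane solutions at steps $j$ and $j+1$ differ by at most $C\theta^{j\delta}$ in $B_2$, so they converge at this rate. Returning to the original variables, we find vectors $p_x$ with $A_xp_x\cdot p_x=1$ such that
\begin{equation}\label{e:exp}
\big|w(z)-(p_x\cdot(z-x))^+\big|\le C|z-x|^{1+\delta}
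\end{equation}
for all $x\in\Gamma$ and all $z$ in a fixed neighborhood of $x_0$.

Let $x,x'\in\Gamma$ be close to $x_0$, and let $\rho=|x-x'|$. On the ball $B_\rho(x+2\rho p_x/|p_x|)$ we have $p_x\cdot(z-x)\ge c\rho$. By \eqref{e:exp} at $x$ and at $x'$, the function $p_{x'}\cdot(z-x')$ is also positive on this ball, and the two affine functions differ there by at most $C\rho^{1+\delta}$. Hence
\[
|p_x-p_{x'}|\le C\rho^\delta,\qquad|p_x\cdot(x'-x)|\le C\rho^{1+\delta}.
\]
Whitney's extension theorem \cite[Chapter VI]{S} now provides $f\in C^{1,\delta}(\R^d)$ with $f(x)=0$ and $\nabla f(x)=p_x$ for $x\in\Gamma$ near $x_0$.

The set $\{f=0\}$ is a $C^{1,\delta}$ graph which divides a neighborhood of $x_0$ into two connected parts. Neither part meets $\Gamma$, so each is either contained in $\Os$ or disjoint from it. For small $t>0$, \eqref{e:exp} shows that $x_0+tp_{x_0}\in\Os$. Together with Proposition \ref{p:nondeg}, it also shows that $x_0-tp_{x_0}\notin\Os$. Thus $\Os=\{f>0\}$ near $x_0$.
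\end{proof}

\begin{oss}
In \cite{T21} a point is called regular if the rescalings of $\Os$ converge in $L^1_{\rm loc}$ to a half-space. This defines the same set. Indeed, at such a point every blow-up limit vanishes on a half-space. It is then a half-plane solution by the proof of Lemma \ref{l:visc}, and Proposition \ref{p:reg} applies. The converse is clear.
\end{oss}

\subsection{Higher regularity of the regular part}
We apply the partial hodograph transform of Kinderlehrer and Nirenberg \cite{KN} to the whole system; see also the appendix of \cite{KL}. After a rotation of $\R^k$ the system decouples to first order, so scalar estimates suffice.

\begin{prop}\label{p:high}
If $A\in C^{m,\delta}_{\rm loc}(D)$ and $b\in C^{m-1,\delta}_{\rm loc}(D)$ with $m\ge1$, then $\Reg$ is locally a $C^{m+1,\delta}$ graph.
\end{prop}

\begin{proof}
Let $x_0\in\Reg$. By (E3), $U$ is $C^{1,\delta}$ in $\overline{\Os}$ near $x_0$. By Proposition \ref{p:blow} and Theorem \ref{t:scalar}(i), on $\Gamma$ near $x_0$ the matrix $\nabla U$ has rank one and $A\nabla U\cdot\nabla U=1$. After an affine change of variables and a rotation of $\R^k$, we may assume that $x_0=0$, that $A_0=I$, that $\nabla u_1(0)=e_d$ is the inner normal, and that $\nabla u_i(0)=0$ for $i\ge2$. The equation becomes $-LU=bMU$ with a constant matrix $M$.

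\emph{Step 1. The transformed system.}
The map $x\mapsto y=(x',u_1(x))$ is a $C^{1,\delta}$ diffeomorphism from a neighborhood of $0$ in $\overline{\Os}$ onto a closed half-ball. Write its inverse as $x=(y',y_d+\psi_1(y))$, and set $\psi_i(y)=u_i(x)$ for $i\ge2$. Then $\Psi=(\psi_1,\dots,\psi_k)$ is $C^{1,\delta}$, $\Psi(0)=0$, $\nabla\Psi(0)=0$, and $\Gamma$ is the graph of $\psi_1(\cdot,0)$. Let
\[
\tilde U=(y_d,\psi_2,\dots,\psi_k),\quad T=(I+e_d\otimes\nabla\psi_1)^{-1},\quad\tilde A=(1+\partial_d\psi_1)\,TA_xT^{t}.
\]
The equation and the boundary condition become
\[
-\dive(\tilde A\nabla\tilde U)=(1+\partial_d\psi_1)\,b(x)M\tilde U,\qquad TA_xT^t\nabla\tilde U\cdot\nabla\tilde U=1\ \text{ on }\{y_d=0\}.
\]
When $A_x=I$ we have, up to terms of order $|\nabla\Psi|^2$,
\[
\tilde Ae_d=e_d-\nabla\psi_1,\qquad\tilde A\nabla\psi_i=\nabla\psi_i,\qquad TT^t\nabla\tilde U\cdot\nabla\tilde U=1-2\partial_d\psi_1 .
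\]
The system therefore has the form
\begin{equation}\label{e:sys}
\begin{cases}
\Delta\Psi=\dive F(y,\Psi,\nabla\Psi)+f(y,\Psi,\nabla\Psi)&\text{in }B_\rho^+,\\
\partial_d\psi_1=g(y,\Psi,\nabla\Psi),\quad\psi_2=\dots=\psi_k=0&\text{on }\{y_d=0\},
\end{cases}
\end{equation}
where the derivatives of $F$ and $g$ with respect to $\nabla\Psi$ vanish at the origin. Here $F$ and $g$ are smooth functions of $A_x$ and $\nabla\Psi$, and $f$ is a smooth function of $b(x)$, $y$, $\Psi$ and $\nabla\Psi$.

\emph{Step 2. Induction.}
Suppose that $\Psi\in C^{j,\delta}(\overline{B_{2\rho}^+})$ with $1\le j\le m$. Apply to \eqref{e:sys} any $j-1$ tangential derivatives, and then a difference quotient of step $s$ in a tangential direction $\tau$. The resulting function $\Phi\in C^{1,\delta}$ is bounded uniformly in $s$ and solves
\[
\begin{cases}
\Delta\Phi=\dive(a\nabla\Phi+F_0)&\text{in }B_\rho^+,\\
\partial_d\Phi_1=a'\cdot\nabla\Phi+g_0,\quad\Phi_2=\dots=\Phi_k=0&\text{on }\{y_d=0\},
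\end{cases}
\]
with $a,a',F_0,g_0$ bounded in $C^{0,\delta}$ uniformly in $s$. The term coming from $f$ is included in $F_0$, since the difference quotient of a function $\phi\in C^{0,\delta}$ equals $\partial_\tau\int_0^1\phi(y+ts\tau)\,dt$.

The coefficients $a$ and $a'$ are values, or averages, of the derivatives of $F$ and $g$ with respect to $\nabla\Psi$. They are thus uniformly small when $\rho$ and $s$ are small. We apply to each $\Phi_i$ the local $C^{1,\delta}$ Schauder estimate for the Laplacian with Neumann or Dirichlet data \cite[Section 9]{ADN}, and absorb the terms containing $a$ and $a'$. This gives
\[
\|\Phi\|_{C^{1,\delta}(B_{\rho/2}^+)}\le C\big(\|\Phi\|_{L^\infty}+\|F_0\|_{C^{0,\delta}}+\|g_0\|_{C^{0,\delta}}\big)\le C .
\]
Letting $s\to0$, we see that the derivatives of $\Psi$ of order $j+1$ containing at most one $\partial_d$ are $C^{0,\delta}$ up to $\{y_d=0\}$.

In the open half-ball, $\Psi$ is $C^{m+1}$ by interior regularity, and near the origin \eqref{e:sys} can be solved for $\partial_d^2\Psi$. Differentiate this identity $j-1$ times. By induction on the number of $\partial_d$, the remaining derivatives of order $j+1$ are also $C^{0,\delta}$. Hence $\Psi\in C^{j+1,\delta}$ near $0$. The case $j=m$ proves the proposition.
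\end{proof}

\subsection{Dimension of the singular set}
We pass from $\Sigma(u)$ to $\Sing$ by Federer's argument, as in \cite{W}.

\begin{prop}\label{p:sing}
The set $\Sing$ satisfies assertion (2) of Theorem \ref{t:main}.
\end{prop}

The proof rests on the following consequence of Proposition \ref{p:reg}.

\begin{lm}\label{l:sing}
Let $x_0\in\Gamma$, let $r_n\to0$ be such that $U_{x_0,r_n}\to\xi u$, and let $\Sigma_n=r_n^{-1}A_{x_0}^{-1/2}(\Sing-x_0)$. If $y_n\in\Sigma_n$ and $y_n\to y$, then $y\in\Sigma(u)$.
\end{lm}

\begin{proof}
By non-degeneracy, $y\in\partial\{u>0\}$. Let $x_n=x_0+r_nA_{x_0}^{1/2}y_n\in\Sing$, and let $K$ be a compact neighborhood of $x_0$. For fixed $\rho>0$,
\[
U_{x_n,\rho r_n}(z)=\frac1\rho U_{x_0,r_n}\big(y_n+\rho A_{x_0}^{-1/2}A_{x_n}^{1/2}z\big)\longrightarrow\frac\xi\rho\,u(y+\rho z)
\]
uniformly in $B_2$. If $y\notin\Sigma(u)$, we can choose $\rho$ so that the limit is within $\eps_K/2$ of a half-plane solution. Then $x_n\in\Reg$ for $n$ large by Proposition \ref{p:reg}, a contradiction.
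\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sing}]
In each case we pass to a subsequence along which $U_{x_0,r_n}\to\xi u$, and apply Theorem \ref{t:scalar}(ii) to $u$.

Let $d<d^\ast$. If $x_0\in\Sing$, Lemma \ref{l:sing} with $y_n=0$ gives $0\in\Sigma(u)$, whereas $\Sigma(u)$ is empty.

Let $d=d^\ast$, and suppose that points $x_n\in\Sing\setminus\{x_0\}$ converge to $x_0\in D$. With $r_n=|A_{x_0}^{-1/2}(x_n-x_0)|$, the lemma gives a point of $\Sigma(u)\cap\partial B_1$. By homogeneity $\Sigma(u)$ contains a ray, whereas it is discrete.

Let $d>d^\ast$, and suppose that $\Hs^s(\Sing)>0$ for some $s>d-d^\ast$. The upper density of a set with respect to the Hausdorff content $\Hs^s_\infty$ is positive at $\Hs^s$-almost all of its points \cite[Chapter 11]{G}. So there are $x_0\in\Sing$, $r_n\to0$ and $c>0$ such that $\Hs^s_\infty(\Sigma_n\cap\overline B_1)\ge c$. Since $\Hs^s(\Sigma(u))=0$, there is an open set $O\supset\Sigma(u)$ with $\Hs^s_\infty(O)<c$. By the lemma, $\Sigma_n\cap\overline B_1\subset O$ for $n$ large, a contradiction.
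\end{proof}

Theorem \ref{t:main} now follows from the definition of $\Reg$ and from Propositions \ref{p:per}, \ref{p:high} and \ref{p:sing}.

\end{document}
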